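\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$\par\medskip}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{A Necessary and Sufficient Condition for the Chaos Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which random processes make the chaos game yield, with
probability one, the attractor of every iterated function system of continuous
maps on a metric space. The condition is that, for each $M$, the conditional
probabilities of the least likely block of $M$ further choices almost surely
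have infinite sum. One fixed system on the Cantor set detects every process
that violates it. The theorem extends to Hausdorff spaces if a single point of
the attractor has a countable local $\pi$-base. It does not extend to all
Hausdorff spaces: there is a system of two maps with an attractor in which no
orbit at all is dense.
\end{abstract}

\section{Introduction}

The chaos game draws the attractor of an iterated function system (IFS)
$\F=(\X;f_1,\dots,f_N)$ by plotting a single orbit
$x_k=f_{\sigma_k}(x_{k-1})$, with the indices $\sigma_k$ chosen at random.
Barnsley and Vince \cite{BV} proved that no contractivity is needed for this.
If the maps are continuous and $x_0$ lies in the basin of an attractor $A$, then
the tails of the orbit converge to $A$ almost surely, under two hypotheses. The
space $\X$ is a proper metric space, and for some $p>0$ the process satisfies
\begin{equation}\label{minor}
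P(\sigma_k=i\mid\sigma_1,\dots,\sigma_{k-1})\geq p
\qquad\text{for all $i$ and $k$.}
\end{equation}
The subject of this paper is how far these two hypotheses can be relaxed.

Our main result, Theorem~\ref{main}, replaces (\ref{minor}) by a condition that
is both necessary and sufficient. A process yields every attractor almost
surely if and only if, for every $M\geq1$,
\begin{equation}\label{star}
\sum_{k=0}^{\infty}\ \min_{v\in\{1,\dots,N\}^M}
P(\sigma_{k+1}\cdots\sigma_{k+M}=v\mid\sigma_1,\dots,\sigma_k)=\infty
\quad\text{almost surely.}
\end{equation}
For an arbitrary process, the smallest probability of success, over all systems
and starting points, equals the probability that all these series diverge.
Condition (\ref{star}) is necessary even for systems on the real line, and even
for one fixed system on the Cantor set. It is sufficient in every metric space,
and in every Hausdorff space provided that some point of $A$ has a countable
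local $\pi$-base. One would like to remove this last proviso.
Theorem~\ref{nodense} shows that this is impossible, whatever the process and
the starting point: there is a compact Hausdorff attractor with no dense orbit.

The closest earlier work is the following. Barnsley, Le\'sniak and Rypka
\cite{BLR} carried the theorem of \cite{BV} over to topological spaces, and
Barrientos, Ghane, Malicet and Sarizadeh \cite{BGMS} (see also \cite{BFGMS})
extended it to quasi-attractors. These results assume (\ref{minor}) and, as
formulated in \cite{BGMS}, that $A$ is first countable. The preprint version of
\cite{BLR} states the theorem for all normal spaces, with a proof that treats one
open set at a time; by Theorem~\ref{nodense} it does not hold in that generality.
It is remarked in \cite{BLR}, with reference to \cite{L}, that $p$ may be allowed
to decay slowly with $k$. Corollary~\ref{decay} identifies the admissible rates.

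A second line of work concerns \emph{disjunctive} sequences, those containing
every finite word. Barnsley and Le\'sniak \cite{BL} showed that they yield every
strongly-fibred attractor, and deduced that for such an attractor the
unsuccessful sequences form a $\sigma$-porous set. Disjunctiveness suffices for
some further classes of systems, but not in general \cite{BGMS}. We show that
porosity does survive in general, and that it is the only restriction: every
$\sigma$-porous set consists of unsuccessful sequences for some system and
starting point. Condition (\ref{star}) says precisely that porous sets have
probability zero. Our necessity statements concern the class of all continuous
systems; for a particular system less may be enough.

Section~\ref{general} contains the definitions and the proof that the
unsuccessful sequences form a $\sigma$-porous set (Theorem~\ref{porous}). The
converse (Theorem~\ref{universal}) is proved in Section~\ref{univsec}, and the
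main theorem in Section~\ref{chaos}. The attractor with no dense orbit is
constructed in Section~\ref{nodensesec}. Section~\ref{examples} gives examples,
among them a stationary ergodic process of full support for which the chaos game
can fail almost surely.

\section{General iterated function systems and porous sets}\label{general}

In what follows $\X$ is a Hausdorff space, $N\geq2$ is fixed, and
$I=\{1,\dots,N\}$. We write $I^*$ for the set of finite words over $I$, including
the empty word $e$, and $I^\infty$ for the set of infinite sequences. The length
of a word $u$ is $|u|$, the prefix of length $k\geq 0$ of $\sigma\in I^\infty$ is
$\sigma|k$, and $[u]$ is the set of sequences with prefix $u$.

An \textbf{IFS} $\F=(\X;f_1,\dots,f_N)$ consists of $N$ continuous maps
$f_i:\X\to\X$. Put $\F(B)=\bigcup_i f_i(B)$ for $B\subset\X$. For
$u=u_1\cdots u_k$ put
\[
x\cdot u=f_{u_k}\circ\cdots\circ f_{u_1}(x),
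\]
so that $x\cdot e=x$ and $(x\cdot u)\cdot v=x\cdot uv$. Nonempty compact sets
$B_k$ \emph{converge} to a nonempty compact set $A$ if each open set containing
$A$ contains $B_k$ for all large $k$, and each open set meeting $A$ meets $B_k$
for all large $k$. This is Vietoris convergence. In a metric space it is
convergence in the Hausdorff metric.

\begin{definition}
Let $A\subset\X$ be nonempty and compact.

(i) $A$ is an \textbf{attractor} if $\F(A)=A$ and $A$ has an open neighborhood
$U$ such that $\F^k(B)\to A$ for every nonempty compact $B\subset U$. The union
of all such $U$ is the \textbf{basin} of $A$.

(ii) $A$ is a \textbf{quasi-attractor} if $\overline{a\cdot I^*}=A$ for every
$a\in A$.

(iii) $A$ \textbf{attracts} a point $x$ if each open set containing $A$ contains
$\F^k(\{x\})$ for all large $k$.
\end{definition}

Notion (i) is that of \cite{BV}, and (ii) is from \cite{BGMS}. An attractor is a
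quasi-attractor and attracts each point of its basin. Our positive results are
proved for quasi-attractors, while all our counterexamples are attractors.

The \textbf{orbit} of $x$ driven by $\sigma\in I^\infty$ is the sequence
$x_k=x\cdot(\sigma|k)$, $k\geq0$. Its set of cluster points is
\[
\omega(x,\sigma)=\bigcap_{K\geq0}\overline{\{x_k:k\geq K\}}.
\]
The next lemma is the compactness argument of \cite{BV} and \cite{BLR}.

\begin{lemma}\label{compact}
Let $A$ be a quasi-attractor that attracts $x$, and let $Q=A\cup x\cdot I^*$.
\begin{enumerate}
\item $Q$ is compact and $\F(Q)\subset Q$.
\item For every $\sigma$, the sets $\overline{\{x_k:k\geq K\}}$ converge to
$\omega(x,\sigma)$ as $K\to\infty$, and $\omega(x,\sigma)\subset A$.
\item For each open set $W$ meeting $A$ there is an $M\geq 1$ such that every
$y\in Q$ satisfies $y\cdot v\in W$ for some word $v$ with $|v|\leq M$.
\end{enumerate}
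\end{lemma}

\proof
An open set containing $A$ contains all but finitely many points of $Q$, so $Q$ is
compact. Its invariance is clear. The sets in (2) are nonempty, compact and
decreasing, so they converge to their intersection. If $y\notin A$, then $y$ and
$A$ have disjoint neighborhoods. The orbit eventually stays in the second, so
$y\notin\omega(x,\sigma)$.

For (3), let $O_v=\{y:y\cdot v\in W\}$ and $O=\bigcup_vO_v$. These sets are open,
and $A\subset O$ because $A$ is a quasi-attractor. For any word $u$ we have
$x\cdot uu'\in O$ when $u'$ is long enough, and hence $x\cdot u\in O$. So the
sets $O_v$ cover $Q$, and finitely many of them suffice.
\qed

\begin{definition}
Let $A$ be a quasi-attractor that attracts $x$. The orbit of $x$ driven by
$\sigma$ \textbf{yields} $A$ if $\omega(x,\sigma)=A$. The set of $\sigma$ for
which it does not is the \textbf{exceptional set} $\E(x)$.
\end{definition}

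By Lemma~\ref{compact}, in a metric space an orbit yields $A$ exactly when its
tails converge to $A$ in the Hausdorff distance, which is the conclusion in
\cite{BV}.

\begin{definition}
Let $M\geq1$. A set $E\subset I^\infty$ is \textbf{$M$-porous} if for every word
$u$ there is a word $v$ with $|v|\leq M$ and $[uv]\cap E=\emptyset$. It is
\textbf{porous} if it is $M$-porous for some $M$, and \textbf{$\sigma$-porous} if
it is a countable union of porous sets.
\end{definition}

This is the combinatorial form of the porosity used in \cite{BL}; see also
\cite{HZ}. Single points and subsets of porous sets are porous, and porous sets
are nowhere dense.

A \emph{local $\pi$-base} at $a\in A$ is a family of nonempty relatively open
subsets of $A$ such that every neighborhood of $a$ contains one of them. They
need not contain $a$. A neighborhood base of $a$ in $A$, consisting of open sets,
is an example.

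\begin{theorem}\label{porous}
Let $A$ be a quasi-attractor that attracts $x$, and let $\kappa$ be an infinite
cardinal. If some point of $A$ has a local $\pi$-base of cardinality at most
$\kappa$, then $\E(x)$ is a union of at most $\kappa$ porous sets. In particular,
$\E(x)$ is $\sigma$-porous whenever $A$ is metrizable.
\end{theorem}

\proof
By Lemma~\ref{compact} we may replace $\X$ by $Q$, which is compact and therefore
regular. Let $\mathcal V$ be the given local $\pi$-base, at the point $a$. For each
$V\in\mathcal V$ choose an open set $W_V$ that meets $A$ and satisfies
$\overline{W_V}\cap A\subset V$. For $w\in I^*$ and $j\geq0$, let $E(V,w,j)$ be the
set of $\sigma$ for which there is no $k\geq j$ with
\begin{equation}\label{visit}
x_k\in W_V\qquad\text{and}\qquad\sigma_{k+1}\cdots\sigma_{k+|w|}=w.
\end{equation}
This set is porous. Indeed, take $M$ from Lemma~\ref{compact}(3) for $W_V$. Given
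$u$, there is a $v$ with $|v|\leq M$ and $x\cdot u1^jv\in W_V$, and then
$[u1^jvw]$ misses $E(V,w,j)$.

There are at most $\kappa$ of these sets. Suppose that $\sigma$ lies in none of
them, and write $\omega=\omega(x,\sigma)$. Fix $V$ and $w$. Then (\ref{visit})
holds for infinitely many $k$. Let $b$ be a cluster point of the corresponding
subsequence of $(x_k)$. We have $b\in\overline{W_V}\cap\omega\subset V$, and
$b\cdot w\in\omega$ by continuity, since $x_k\cdot w=x_{k+|w|}$ along the
subsequence. Thus the closed set $\{y:y\cdot w\in\omega\}$ meets every
$V\in\mathcal V$, and so it contains $a$. As $w$ was arbitrary,
$A=\overline{a\cdot I^*}\subset\omega\subset A$.
\qed

\section{A universal iterated function system}\label{univsec}

In this section we prove the converse of Theorem~\ref{porous}. A state of our
system is a sequence of sets of marked words, one set for each level
$n=1,2,\dots$. When the driving sequence reaches a marked word at level $n$, it
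gains the opportunity to overwrite all lower levels. Marked words can always be
reached, so the whole space is an attractor. But the marks at high levels can be
placed in the holes of a given porous set, and then no sequence in that set ever
reaches them. The level-by-level scheme is in the spirit of Huang and Ye's
construction of minimal sequences supported in a thickly syndetic set \cite{HY}.

Call $R\subset I^*$ \emph{$n$-dense} if for every word $u$ there is a $v$ with
$|v|\leq n$ and $uv\in R$. The $n$-dense sets form a closed subspace $Y_n$ of
$\{0,1\}^{I^*}$. If $R$ is $n$-dense, then so is
\[
R/u=\{v:uv\in R\}.
\]
If $E$ is $M$-porous, then
\[
R_E=\{u:[u]\cap E=\emptyset\}
\]
is $n$-dense for all $n\geq M$, and no prefix of a member of $E$ belongs to $R_E$.

Let $Y=\prod_{n\geq1}Y_n$. Each factor is compact, metrizable and
zero-dimensional, and has at least two points. So $Y$ is a Cantor set.

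For $m\geq1$ define the words
\[
w_m'=1\,1\,2^m\,1,\qquad w_m=1\,1\,2^m\,1\,2,
\]
where $2^m$ stands for $m$ copies of the letter $2$. Thus $|w_m|=m+4$. No $w_m$ is
a prefix of another, and every nonempty proper suffix of $w_m$ begins with $2$ or
with $12$.

Let $z^1,z^2,\dots$ be any sequence of points of $Y$, which we call
\emph{targets}. For $y\in Y$ and $j\geq1$ put
\[
J_j(y)=\{m:\ e\in y_n\text{ for some $n$ with }j<n\leq m\}
\]
and
\[
\Phi(y)_j=\Bigl(y_j\setminus\bigcup_{m\in J_j(y)}w_mI^*\Bigr)\ \cup
\bigcup_{m\in J_j(y)}\bigl(\{w_m'\}\cup w_mz^m_j\bigr),
\]
where $wR=\{wv:v\in R\}$. Finally, for $i\in I$, put
\[
g_i(y)=\bigl(\Phi(y)_j/i\bigr)_{j\geq1}.
\]

\begin{lemma}\label{machine}
For any targets, $(Y;g_1,\dots,g_N)$ is an IFS with the following properties.
\begin{enumerate}
\item If $|uv|\leq n$, then $v\in(y\cdot u)_n$ if and only if $uv\in y_n$.
\item If $e\in y_n$ and $j<n\leq m$, then $(y\cdot w_m)_j=z^m_j$.
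\item If no prefix of $\sigma$ belongs to any $y_n$ with $n\geq M$, then
$e\notin(y\cdot(\sigma|k))_M$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\proof
The sets $w_mI^*$ are pairwise disjoint and contain none of the words $w_l'$.
Hence
\begin{equation}\label{written}
\Phi(y)_j/w_m=z^m_j\qquad\text{for }m\in J_j(y).
\end{equation}
We check that $\Phi(y)_j$ is $j$-dense. If $u\in w_mI^*$ for some $m\in J_j(y)$,
the required extension of $u$ exists by (\ref{written}). Otherwise choose $v$ with
$|v|\leq j$ and $uv\in y_j$. Either $uv\in\Phi(y)_j$, or $uv\in w_mI^*$ for some
$m\in J_j(y)$. In the second case $u$ is a proper prefix of $w_m$, and
$w_m'\in\Phi(y)_j$ extends $u$ by fewer than $j$ letters. So $\Phi$ and the $g_i$
map $Y$ to $Y$. They are continuous, because whether $u\in\Phi(y)_j$ depends only
on whether $u\in y_j$ and on which of $y_1,\dots,y_{|u|}$ contain $e$.

(1) Every $m\in J_n(y)$ exceeds $n$, so $\Phi(y)_n$ and $y_n$ contain the same
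words of length at most $n$. The statement follows by induction on $|u|$.

(2) We show by induction on $|p|$ that $(y\cdot p)_j/s=z^m_j$ whenever $w_m=ps$
with $p\neq e$. For $|p|=1$ this is (\ref{written}). Suppose it holds for $p$, and
$s=is'$ with $i\in I$. The map $\Phi$ inserts and deletes only words beginning with
$11$, while $s$ begins with $2$ or $12$. Therefore
\[
(y\cdot pi)_j/s'=\Phi(y\cdot p)_j/s=(y\cdot p)_j/s=z^m_j.
\]
The case $p=w_m$ is the assertion.

(3) We show by induction on $k$ that $(y\cdot(\sigma|k))_n=y_n/(\sigma|k)$ for all
$n\geq M$. If this holds for $k$, then none of these sets contains $e$. Hence
$J_n(y\cdot(\sigma|k))=\emptyset$ for $n\geq M$, so $\Phi$ leaves these components
unchanged, and the statement holds for $k+1$.
\qed

Only the case $\kappa=\aleph_0$ of the next theorem is needed for the main result.

\begin{theorem}\label{universal}
Let $\aleph_0\leq\kappa\leq2^{\aleph_0}$. There is an IFS $\U_\kappa$ on the Cantor
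cube $\{0,1\}^\kappa$, with the whole cube as attractor, that has the following
property. A set $E\subset I^\infty$ is contained in $\E(x)$ for some point $x$ if
and only if $E$ is a union of at most $\kappa$ porous sets.
\end{theorem}

\proof
Let $\X=Y^\kappa$, which is homeomorphic to $\{0,1\}^\kappa$. A point $x\in\X$ has
components $x_{\alpha,n}\in Y_n$, for $\alpha<\kappa$ and $n\geq1$. A product of at
most $2^{\aleph_0}$ separable spaces is separable, by the
Hewitt--Marczewski--Pondiczery theorem \cite[Section 2.3]{E}. Choose a sequence
$z^1,z^2,\dots$ in $\X$ in which each member of a countable dense set is repeated
over arbitrarily long intervals of indices. Let the $i$th map of $\U_\kappa$ act on
the factor $\alpha$ as the map $g_i$ with targets $z^1_\alpha,z^2_\alpha,\dots$.

Say that $V\subset\X$ is \emph{reachable in time $t$} if for every $x\in\X$ there is
a word $u$ of length exactly $t$ with $x\cdot u\in V$. We claim that every nonempty
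open set $V$ is reachable in some time. We may assume that membership in $V$
depends only on the components $x_{\alpha,j}$ with $\alpha\in\Gamma$ and $j<n$,
where $\Gamma$ is finite and nonempty. We use induction on $|\Gamma|$, for all $n$
at once.

Let $\Gamma=\{\alpha\}$. Choose $m_0\geq n$ such that $z^m\in V$ for
$m_0\leq m\leq m_0+n$. Given $x$, take $v\in x_{\alpha,n}$ with $|v|\leq n$, and let
$m=m_0+n-|v|$. Then $e\in(x\cdot v)_{\alpha,n}$ by Lemma~\ref{machine}(1), and so
$x\cdot vw_m\in V$ by Lemma~\ref{machine}(2). The length $|vw_m|=m_0+n+4$ does not
depend on $x$.

Now let $|\Gamma|>1$ and fix $\alpha\in\Gamma$. By the induction hypothesis the
nonempty open set
\[
V'=\{x:\ e\in x_{\beta,n}\text{ for all }\beta\in\Gamma\setminus\{\alpha\}\}
\]
is reachable in some time $t'$. Let $n'=\max(n,t')$. By the case $|\Gamma|=1$, the
nonempty open set
\[
V''=\{x:\ x_{\alpha,n'}\text{ contains every word of length }t'\}
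\]
is reachable in some time $t''$. Fix $m\geq n'$ with $z^m\in V$. Given $x$, choose
$u''$ of length $t''$ with $x\cdot u''\in V''$, and then $u'$ of length $t'$ with
$x\cdot u''u'\in V'$. By Lemma~\ref{machine}(1) we also have
$e\in(x\cdot u''u')_{\alpha,n'}$. Lemma~\ref{machine}(2), applied to each factor in
$\Gamma$, gives $x\cdot u''u'w_m\in V$. So $V$ is reachable in time $t''+t'+m+4$,
and the claim is proved.

A set reachable in time $t$ is reachable in every later time. Hence
$\U_\kappa^k(B)\to\X$ for every nonempty compact $B$. The set $\U_\kappa(\X)$ is
compact and dense, so it equals $\X$. Thus $\X$ is an attractor.

Suppose that $E=\bigcup_{\alpha<\kappa}E_\alpha$, where $E_\alpha$ is
$M_\alpha$-porous. Define $x$ by $x_{\alpha,n}=R_{E_\alpha}$ for $n\geq M_\alpha$
and $x_{\alpha,n}=I^*$ for $n<M_\alpha$. If $\sigma\in E_\alpha$, then by
Lemma~\ref{machine}(3) the orbit of $x$ driven by $\sigma$ never enters the nonempty
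open set $\{x':e\in x'_{\alpha,M_\alpha}\}$. Hence $E\subset\E(x)$. The converse
follows from Theorem~\ref{porous}, since $\X$ has a base of cardinality $\kappa$.
\qed

Write $\U$ for $\U_{\aleph_0}$, an IFS on the Cantor set. A single porous set can
also be made exceptional on the real line.

\begin{lemma}\label{line}
For each $M$ there is an IFS on $\mathbb R$, with attractor $[0,5]$ and basin
$\mathbb R$, such that every $M$-porous set is contained in $\E(x)$ for some
$x\in[0,5]$.
\end{lemma}

\proof
Identify $Y_M$ with a homeomorphic copy $C\subset[4,5]$, and let
$S=[0,1]\cup[2,3]\cup C$. Define continuous maps $S\to[0,5]$ as follows. On the two
intervals put
\[
f_1(x)=\begin{cases}x/2,&x\in[0,1],\\ (x-1)/2,&x\in[2,3],\end{cases}
\qquad
f_i(x)=\begin{cases}x+2,&x\in[0,1],\\ 5(x-2),&x\in[2,3],\end{cases}
\]
for $i\geq2$. For $R\in C$ and all $i\in I$, put $f_i(R)=0$ if $e\in R$, and
$f_i(R)=R/i$ otherwise.

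Extend each map to the two unbounded components of $\mathbb R\setminus S$ by its
value at the endpoint. On a bounded component $(a,b)$, interpolate between the
values at $a$ and $b$ so that $f_1$ is constant on the left half and affine on the
right half, while the other maps are affine on the left half and constant on the
right half. The values on each gap lie between those at its endpoints, so the
extensions are continuous. Also $\F(\mathbb R)=\F([0,5])=[0,5]$.

Every $x\in\mathbb R$ is sent into $[0,1]\cup C$ by $f_1$ or $f_2$. This is because
$f_1(S)\subset[0,1]\cup C$, and the right endpoint $b$ of a bounded gap lies in
$\{2\}\cup C$, so that $f_2(b)\in\{0\}\cup C$. Every point of $C$ is sent to $0$ by
a word of length at most $M+1$. So there is a word $u$ with $x\cdot u\in[0,1]$, and
then $x\cdot u1^k\to0$.

On $[0,1]$ the words $1$, $21$ and $22$ act as $x/2$, $(x+1)/2$ and $5x$. Hence
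$0\cdot I^*$ is dense in $[0,5]$. If an open set $V$ meets $[0,5]$, choose $w$ with
$0\cdot w\in V$. Then $x\cdot u1^kw\in V$ for all large $k$. It follows that
$[0,5]$ is an attractor with basin $\mathbb R$.

Finally, if $E$ is $M$-porous and $\sigma\in E$, then the orbit of $R_E$ driven by
$\sigma$ is the sequence $R_E/(\sigma|k)$, which never leaves $C$.
\qed

\section{The chaos game algorithm}\label{chaos}

Let $\sigma_1,\sigma_2,\dots$ be any random process with values in $I$, and let
$\mu$ be its law, a Borel probability measure on $I^\infty$.

\begin{definition}
For $M\geq1$ and $u\in I^*$ let
\[
q_M(u)=\min_{|v|=M}\frac{\mu[uv]}{\mu[u]},
\]
with $q_M(u)=0$ if $\mu[u]=0$. The \textbf{divergence set} of the process is
\[
D=\Bigl\{\sigma\in I^\infty:\ \sum_{k\geq0}q_M(\sigma|k)=\infty
\text{ for every }M\geq1\Bigr\}.
\]
\end{definition}

Condition (\ref{star}) says that $\mu(D)=1$. It follows from (\ref{minor}), which
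gives $q_M\geq p^M$.

We use L\'evy's extension of the Borel--Cantelli lemmas \cite[Section 12.15]{W}:
if $(\mathcal G_j)_{j\geq0}$ is a filtration and $H_j\in\mathcal G_j$, then, almost
surely, infinitely many $H_j$ occur if and only if
$\sum_{j\geq1}P(H_j\mid\mathcal G_{j-1})=\infty$.

\begin{lemma}\label{levy}
\begin{enumerate}
\item If $E$ is $\sigma$-porous, then $D\cap E$ is $\mu$-null.
\item There is a $\sigma$-porous set that contains $\mu$-almost every point of
$I^\infty\setminus D$.
\end{enumerate}
\end{lemma}

\proof
Fix $M$ and a function $h:I^*\to I^M$. For $k\geq0$ let
\[
H_k=\{\sigma:\ \sigma_{k+1}\cdots\sigma_{k+M}=h(\sigma|k)\}.
\]
For each $r\in\{0,\dots,M-1\}$, apply L\'evy's theorem to the events
$H_{r+(j-1)M}$, $j\geq1$, with $\mathcal G_j$ generated by the first $r+jM$ letters.
Combining the $M$ conclusions, we find that almost surely
\begin{equation}\label{bc}
\sigma\in H_k\text{ for infinitely many }k
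\quad\Longleftrightarrow\quad
\sum_{k\geq0}\frac{\mu[(\sigma|k)\,h(\sigma|k)]}{\mu[\sigma|k]}=\infty.
\end{equation}

For (1) we may assume that $E$ is $M$-porous. Choose $h$ so that
$[u\,h(u)]\cap E=\emptyset$ for every $u$. Then no $H_k$ meets $E$. The $k$th term
of the series in (\ref{bc}) is at least $q_M(\sigma|k)$. So almost every
$\sigma\in D$ lies in some $H_k$, and hence outside $E$.

For (2), let $h(u)$ be a word $v$ of length $M$ that minimizes $\mu[uv]$. The series
in (\ref{bc}) is now $\sum_kq_M(\sigma|k)$. So almost every $\sigma$ for which this
series converges belongs to one of the sets
\[
E_{M,j}=I^\infty\setminus\bigcup_{k\geq j}H_k,\qquad j\geq0.
\]
The set $E_{M,j}$ is $(j+M)$-porous, since it misses $[u1^jh(u1^j)]$ for every $u$.
The union of these sets over all $M$ and $j$ is as required.
\qed

\begin{theorem}\label{main}
Let $\mu$ be the law of any process with values in $I$, and let $D$ be its
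divergence set.

(i) Let $A$ be a quasi-attractor of an IFS on a Hausdorff space, and suppose that
some point of $A$ has a countable local $\pi$-base, as is always the case in a
metric space. If $A$ attracts $x$, then for $\mu$-almost every $\sigma\in D$ the
orbit of $x$ driven by $\sigma$ yields $A$.

(ii) The IFS $\U$ on the Cantor set has a starting point $x$ such that, for
$\mu$-almost every $\sigma$, the orbit of $x$ driven by $\sigma$ yields the
attractor if and only if $\sigma\in D$.

(iii) The following are equivalent.
\begin{enumerate}
\item[(a)] The process satisfies (\ref{star}).
\item[(b)] For every IFS and all $A$ and $x$ as in (i), the random orbit of $x$
yields $A$ with probability one.
\item[(c)] For the single IFS $\U$, the random orbit of each starting point yields
the attractor with probability one.
\item[(d)] For every IFS on $\mathbb R$ that has an interval as an attractor with
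basin $\mathbb R$, the random orbit of each starting point yields the attractor
with probability one.
\end{enumerate}
\end{theorem}

\proof
In (i), the set $\E(x)$ is $\sigma$-porous by Theorem~\ref{porous}, so
$D\cap\E(x)$ is null by Lemma~\ref{levy}(1).

For (ii), let $E$ be the $\sigma$-porous set of Lemma~\ref{levy}(2), and use
Theorem~\ref{universal} to choose $x$ with $E\subset\E(x)$. Almost every
$\sigma\notin D$ then lies in $\E(x)$, and by (i) almost every $\sigma\in D$ does
not.

In (iii), statement (a) implies (b) by (i), and (c) and (d) are special cases of
(b). Statement (c) implies (a) by (ii). If (a) fails, then by Lemma~\ref{levy}(2)
some porous set is not null, and Lemma~\ref{line} shows that (d) fails.
\qed

Thus the least probability of success, over all systems and starting points as in
(i), is attained and equals $\mu(D)$. For lower bounds that depend only on time,
the theorem takes the following form.

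\begin{corollary}\label{decay}
Let $0\leq p_k\leq1/N$. Statement (b) of Theorem~\ref{main} holds for every process
satisfying $P(\sigma_k=i\mid\sigma_1,\dots,\sigma_{k-1})\geq p_k$ for all $i$ and
$k$, if and only if
\begin{equation}\label{prod}
\sum_{k\geq0}p_{k+1}p_{k+2}\cdots p_{k+M}=\infty\qquad\text{for every }M\geq1.
\end{equation}
For independent $\sigma_k$ with $p_k=\min_iP(\sigma_k=i)$, the least probability of
success is $1$ if (\ref{prod}) holds and $0$ otherwise. If $(p_k)$ is
nonincreasing, then (\ref{prod}) holds if and only if
$\limsup_kk^\varepsilon p_k=\infty$ for every $\varepsilon>0$.
\end{corollary}

\proof
Almost surely $q_M(\sigma|k)\geq p_{k+1}\cdots p_{k+M}$, with equality in the
independent case. Every sequence $(p_k)$ arises from an independent process: give
the letter $1$ probability $p_k$ and divide the rest equally. This proves the first
two statements.

For nonincreasing $(p_k)$, condition (\ref{prod}) says that $\sum_kp_k^M=\infty$ for
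all $M$. If $k^\varepsilon p_k$ is bounded, this fails for $M>1/\varepsilon$. If
$k^{1/M}p_k$ is unbounded, then so is $\sum_{j\leq k}p_j^M\geq kp_k^M$.
\qed

\section{An attractor with no dense orbit}\label{nodensesec}

The hypothesis on $A$ in Theorem~\ref{main} is mild. By a theorem of
Shapirovski\u{\i} \cite{S}, a nonempty compact Hausdorff space in which no point
has a countable local $\pi$-base maps continuously onto $[0,1]^{\omega_1}$. So
Theorem~\ref{main} covers every attractor that does not map onto this cube.

Nevertheless the hypothesis cannot be omitted. Since $I^\infty$ is a union of
$2^{\aleph_0}$ single points, Theorem~\ref{universal} with $\kappa=2^{\aleph_0}$
gives a starting point from which every sequence fails. We now construct a system
in which this happens at every starting point.

A \emph{tree} is a nonempty set $T\subset I^*$ that contains all prefixes of its
members. A word \emph{branches} in $T$ if at least two of its one-letter extensions
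lie in $T$. The \emph{$T$-pieces} of $\sigma\in I^\infty$ are obtained by cutting
off the shortest prefix of $\sigma$ that is not in $T$, and repeating with the
remainder. The procedure stops if all prefixes of the remainder lie in $T$. So there
may be finitely many pieces, or none.

\begin{lemma}\label{tree}
For any $\tau^1,\tau^2,\ldots\in I^\infty$ there is an infinite tree $T$ such that
the one-letter word $1$ is not in $T$, the set $I^*\setminus T$ is $2$-dense, and
for each $s$ the $T$-pieces of $\tau^s$ have bounded length.
\end{lemma}

\proof
Let $T_0=\{e,2,22,\dots\}$ and $\ell_0=1$. We construct trees $T_s\supset T_{s-1}$
and integers $\ell_s>\ell_{s-1}$ such that
\begin{enumerate}
\item all words in $T_s\setminus T_{s-1}$ are longer than $\ell_{s-1}$;
\item the words that branch in $T_s$ have distinct lengths, all at most $\ell_s$;
\item the $T_s$-pieces of $\tau^s$ have length at most $\ell_s$.
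\end{enumerate}
If the $T_{s-1}$-pieces of $\tau^s$ have bounded length, let $T_s=T_{s-1}$ and take
$\ell_s$ large. Otherwise let $v$ be the first piece longer than $\ell_{s-1}+1$, and
let $\rho$ be the remainder of $\tau^s$ that starts with this piece. Form $T_s$ by
adding to $T_{s-1}$ all prefixes of $\rho$, and put $\ell_s=|v|$. The new words are
the prefixes of $\rho$ of length at least $|v|$. The pieces before $v$ are shorter
than $v$, so they are unchanged, and the cutting now stops at $\rho$. The only word
that can newly branch is $v$ without its last letter, and its length exceeds
$\ell_{s-1}$. So (1)--(3) hold.

Let $T=\bigcup_sT_s$. This tree contains $T_s$ and has the same words of length at
most $\ell_s$. Hence $1\notin T$, and the $T$-pieces of $\tau^s$ are its
$T_s$-pieces. At most one word of each length branches in $T$. So if $u1$ and $u2$
both lie in $T$, then one of them has a one-letter extension outside $T$. Thus
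$I^*\setminus T$ is $2$-dense.
\qed

\begin{theorem}\label{nodense}
Let $N\geq2$.

(i) For each countable set $C\subset I^\infty$ there is an IFS of $N$ maps on a
compact metric space, with the whole space as attractor, such that $C\subset\E(x)$
for every point $x$.

(ii) There is an IFS of $N$ maps on a compact Hausdorff space, with the whole space
as attractor, in which no orbit is dense, whatever the starting point and the
driving sequence.
\end{theorem}

\proof
(i) Enlarge $C$ so that it is nonempty and contains all tails of its members, and
apply Lemma~\ref{tree} to an enumeration of $C$. In the compact metrizable space
$\{0,1\}^{I^*}\times\{0,1,\dots,\infty\}$ let
\[
\X=\overline{\{(T/u,|u|):u\in T\}},\qquad o=(T,0).
\]
The point $o$ is isolated in $\X$. Define
\[
f_i(S,\ell)=\begin{cases}(S/i,\ell+1)&\text{if }i\in S,\\
o&\text{if }i\notin S.\end{cases}
\]
These maps are continuous and preserve the set whose closure is $\X$, so they form
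an IFS on $\X$.

For every $(S,\ell)\in\X$, the set $S$ is a tree that omits some word of length at
most $2$, since this is a closed condition satisfied by each $T/u$ with $u\in T$. A
shortest omitted word $v$ sends $(S,\ell)$ to $o$. Moreover $f_1(o)=o$. Hence
\[
(S,\ell)\cdot v1^ku=(T/u,|u|)\qquad\text{for all }u\in T\text{ and }k\geq0.
\]
As in the proof of Theorem~\ref{universal}, it follows that $\X$ is an attractor.

Consider an orbit driven by a member of $C$. If it visits $o$ only finitely often,
then $o$ is not a cluster point of it. Suppose it visits $o$ infinitely often. From
its first visit it is driven by some $\tau\in C$, and it returns to $o$ exactly at
the ends of the $T$-pieces of $\tau$. So its second coordinate is bounded from then
on. Since $T$ is infinite, the second coordinate is unbounded on $\X$. In neither
case does the orbit yield $\X$.

(ii) For each $\sigma\in I^\infty$ let $\X_\sigma$ be the system given by (i) for
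$C=\{\sigma\}$. Let $\F=(f_1,\dots,f_N)$ act coordinatewise on the compact space
$\prod_\sigma\X_\sigma$. By Zorn's lemma there is a minimal nonempty closed set $A$
with $\F(A)\subset A$, and by minimality $A$ is a quasi-attractor. Its projection to
$\X_\sigma$ is nonempty, closed and invariant, and so is all of $\X_\sigma$. If an
orbit in $A$ driven by $\sigma$ yielded $A$, its projection would yield $\X_\sigma$,
contrary to (i). Hence $\E(a)=I^\infty$ for every $a\in A$.

By Baire's theorem $I^\infty$ is not $\sigma$-porous, so Theorem~\ref{porous} shows
that $A$ has no isolated point. Consequently every tail of a dense orbit in $A$
would be dense, and that orbit would yield $A$. So no orbit in $A$ is dense.

To obtain an attractor we allow the system to pause, as the identity map does in
\cite[Example 1]{BV}. On $A\times\{0,1\}$ define
\[
h_1(a,0)=(a,0),\qquad h_i(a,0)=(a,1)\ \ (i\geq2),\qquad
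h_i(a,1)=(f_i(a),0)\ \ (i\in I).
\]
The letter $1$ sends any point $y$ to some $(a,0)$ and fixes it there. The word $2i$
sends $(a,0)$ to $(f_i(a),0)$, and the letter $2$ sends it to $(a,1)$. So for each
nonempty open set $V$ there is a word $w$ with $y\cdot1^kw\in V$ for all $k\geq1$.
Thus $A\times\{0,1\}$ is an attractor. The first coordinates of any orbit of this
system all lie on one orbit of $\F$ in $A$, so no orbit is dense.
\qed

\section{Examples}\label{examples}

\begin{example}
A process may be deterministic almost all of the time and still yield every
attractor in every metric space.
\end{example}

Let $t_1<t_2<\cdots$ be almost surely finite stopping times for the process.
Suppose that, given the past at time $t_j$, the next $j$ letters are uniformly
distributed on $I^j$. Nothing is assumed about the other letters. Then
$q_M(\sigma|t_j)=N^{-M}$ for all $j\geq M$, so (\ref{star}) holds, however rapidly
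the $t_j$ grow.

\begin{example}
There is a stationary ergodic process that gives positive probability to every
word, and for which the chaos game on $\U$, from a suitable starting point, fails
with probability one.
\end{example}

Take $N=2$. For a nonempty word $v=v_1\cdots v_r$ form the block
\[
b(v)=v_1v_1\,v_2v_2\cdots v_rv_r\ 12\ v_1v_2\cdots v_r,
\]
consisting of $r+1$ pairs followed by a copy of $v$. The set $B$ of infinite
concatenations of blocks is $3$-porous. Indeed, a prefix $u$ of a member of $B$,
read from the left, determines the role of the next letter. If that letter belongs
to a copy, it is forced, and the other letter leads out of $B$. If it starts a pair,
then $21$ leads out of $B$. If it ends a pair, then repeating the last letter of $u$
and appending $21$ leads out of $B$. It follows that $uB$ is $(|u|+3)$-porous for
every word $u$, so $E=\bigcup_uuB$ is $\sigma$-porous.

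Now concatenate independent blocks $b(v)$, where $v$ has finite mean length and
every nonempty word has positive probability. Take the usual stationary version of
this regenerative process, which starts at a uniformly chosen position in a
length-biased first block. It is ergodic, being a factor of a tower over a Bernoulli
shift, and every word has positive probability. All its realizations lie in $E$, and
by Theorem~\ref{universal} we have $E\subset\E(x)$ for some starting point $x$ of
$\U$. The realizations are almost surely disjunctive, so by \cite{BL} the same
process does yield every strongly-fibred attractor.

\begin{example}
There is an attractor in a compact metric space that no computable sequence yields,
from any starting point.
\end{example}

Apply Theorem~\ref{nodense}(i) to the countable set of computable sequences. By
Theorem~\ref{main}, any process satisfying (\ref{star}) yields this attractor almost
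surely from each starting point.

\begin{example}
For independent uniform choices, the statement that the chaos game almost surely
yields every attractor having a base of cardinality at most $\aleph_1$ is
independent of the ZFC axioms.
\end{example}

Under the continuum hypothesis, $I^\infty$ is a union of $\aleph_1$ single points, so
$\U_{\aleph_1}$ has a starting point from which every sequence fails. Under Martin's
axiom with $2^{\aleph_0}>\aleph_1$, a union of $\aleph_1$ null sets is null
\cite{MS}. Porous sets are null by Lemma~\ref{levy}(1), so in that case the
statement follows from Theorem~\ref{porous} with $\kappa=\aleph_1$.

\begin{thebibliography}{99}

\bibitem{BL} M. F. Barnsley and K. Le\'sniak, The chaos game on a general iterated
function system from a topological point of view, \textit{Internat. J. Bifur. Chaos}
\textbf{24} (2014) 1450139.

\bibitem{BLR} M. F. Barnsley, K. Le\'sniak and M. Rypka, Chaos game for IFSs on
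topological spaces, \textit{J. Math. Anal. Appl.} \textbf{435} (2016) 1458--1466;
preprint arXiv:1410.3962.

\bibitem{BV} M. F. Barnsley and A. Vince, The chaos game on a general iterated
function system, \textit{Ergodic Theory Dynam. Systems} \textbf{31} (2011)
1073--1079.

\bibitem{BFGMS} P. G. Barrientos, M. Fitzsimmons, F. H. Ghane, D. Malicet and
A. Sarizadeh, Addendum and corrigendum to ``On the chaos game of iterated function
systems'', \textit{Topol. Methods Nonlinear Anal.} \textbf{55} (2020) 601--616.

\bibitem{BGMS} P. G. Barrientos, F. H. Ghane, D. Malicet and A. Sarizadeh, On the
chaos game of iterated function systems, \textit{Topol. Methods Nonlinear Anal.}
\textbf{49} (2017) 105--132.

\bibitem{E} R. Engelking, \textit{General Topology}, Heldermann, Berlin, 1989.

\bibitem{HZ} M. Hru\v{s}\'ak and O. Zindulka, Cardinal invariants of monotone and
porous sets, \textit{J. Symbolic Logic} \textbf{77} (2012) 159--173.

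\bibitem{HY} W. Huang and X. Ye, Dynamical systems disjoint from any minimal system,
\textit{Trans. Amer. Math. Soc.} \textbf{357} (2005) 669--694.

\bibitem{L} K. Le\'sniak, On discrete stochastic processes with disjunctive
outcomes, \textit{Bull. Aust. Math. Soc.} \textbf{90} (2014) 149--159.

\bibitem{MS} D. A. Martin and R. M. Solovay, Internal Cohen extensions,
\textit{Ann. Math. Logic} \textbf{2} (1970) 143--178.

\bibitem{S} B. \`E. Shapirovski\u{\i}, Maps onto Tikhonov cubes,
\textit{Russian Math. Surveys} \textbf{35} (1980), no.~3, 145--156.

\bibitem{W} D. Williams, \textit{Probability with Martingales}, Cambridge University
Press, Cambridge, 1991.

\end{thebibliography}
\end{document}
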